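\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Real Hurwitz numbers and the shifted Yangian]{Hurwitz numbers of real algebraic curves, the shifted Yangian and commuting boundary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hurwitz numbers of real algebraic curves depend on the order of the real branch points. They are governed by a noncommutative algebra, the boundary part of a Cardy-Frobenius algebra. We prove that this algebra, taken in all degrees at once, is a shifted Yangian of $\mathfrak{gl}_2$, and we find explicitly its irreducible representations in each degree.

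We determine all real ramification conditions that can be moved through a simple real branch point without changing Hurwitz numbers. They form a polynomial algebra with explicit generators. It follows that the real cut-and-join operator is completely integrable, and we diagonalize it by separation of variables. This gives a formula for Hurwitz numbers over any Klein surface, in every degree and genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we identify the algebra that governs Hurwitz numbers of real algebraic curves, and we prove that the real cut-and-join operator is completely integrable.

Classical Hurwitz numbers count coverings of a Riemann surface with prescribed ramification. In degree $n$ they are computed in the center of the group algebra of $S_n$, and this center is diagonalized by Young diagrams. The cut-and-join operator, that is, the multiplication by a simple branch point, has the sum of contents of the diagram as its eigenvalue. If all degrees are taken together, ramification conditions form the algebra of shifted symmetric functions \cite{KO,IK}. These facts underlie the connection of Hurwitz numbers with integrable systems \cite{O}.

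Hurwitz numbers of real algebraic curves were introduced by Alexeevski and Natanzon \cite{AN}. A real branch point is described by a pair of involutions in $S_n$. Types of such pairs are called boundary fields, and they span a noncommutative algebra $B_n$. Together with the center of the group algebra it forms a Cardy-Frobenius algebra. In \cite{AN1} the same authors constructed such an algebra for any action of a finite group and identified its noncommutative part with an algebra of intertwining operators. Hence $B_n$ is a sum of matrix algebras and Hurwitz numbers are expressed by traces. To use this one has to know the matrices of boundary fields, the relations between them and their eigenvalues.

These questions are well understood in two commutative situations. If there are no real branch points, characters of $S_n$ suffice; this leads to the BKP hierarchy \cite{NO} and, for signed counts, to real Gromov-Witten theory \cite{GI}. If the covering curve has no real points, characters are replaced by zonal polynomials \cite{GJ,CD}. Less is known when there are real critical points. There are cut-and-join equations \cite{N,KLN} and a tropical description \cite{GMR}. Signed counts that do not depend on the order of branch points were found for polynomials \cite{IZ} and for rational functions with one finite pole \cite{EHR}. The search for real counterparts of Schur functions and of the integrable structure goes back at least to Kazarian, Lando and Natanzon \cite{KLN}. As far as we know, neither the spectrum of the real cut-and-join operator nor its higher integrals have been found.

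We obtain three results. First, boundary fields of all degrees form one algebra $B$, and we prove that \textit{$B$ is a shifted Yangian of $\mathfrak{gl}_2$} (Theorem \ref{t_yang}). Thus the defining relations of the Yangian are a complete set of rules for exchanging real branch points. The generators act in the irreducible representations of $B_n$ by explicit product formulas (Theorem \ref{t_rep}).

Second, we find all elements of $B$ that commute with a simple real branch point (Theorem \ref{t_cent}). Consider the following condition $H_k$ on the fiber over a real point. In the fiber we mark one real point of even ramification index and several pairs of conjugate points, so that the indices of the marked points add up to $2k$ and all other points are unramified. Each marked pair is counted with weight $-2$. The condition $H_1$ is a simple real branch point. We prove that \textit{Hurwitz numbers do not depend on the order of consecutive conditions $H_k$}. Moreover, every condition that can be moved through $H_1$ is a polynomial in the $H_k$ and in conditions at non-real points.

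Third, we find the joint spectrum of the $H_k$ (Theorem \ref{t_spec}). In each irreducible representation of $B_n$ it is simple. The eigenvectors are products of functions of one variable, and the eigenvalues are the solutions of an explicit system of determinantal equations. The same method diagonalizes the operators of \cite{KLN}. The integrability obtained here is that of a quantum spin chain; we do not obtain a bilinear hierarchy of KP type. The eigenvalues are algebraic numbers, such as $\sqrt{5+2\sqrt5}$ in degree $6$.

Several of our tools are known in other settings. The passage to all degrees follows Ivanov and Kerov \cite{IK}; for coverings by seamed surfaces it was carried out in \cite{MMN}. Yangians arise from stable centralizers in Olshanski's construction for $\mathfrak{gl}_N$, see \cite{Mo}. The representations that we find are of the type constructed in \cite{GKLO}. Separation of variables for spin chains is due to Sklyanin \cite{S}. The commutativity argument in section \ref{separation} is a form of the one in \cite{ER,BT}, and the labeling of eigenvalues is a form of multiparameter oscillation theory \cite{At}. We prove these statements in the form in which we need them.

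In section \ref{hurwitz} real Hurwitz numbers are recalled and the algebra $B$ is defined. In section \ref{representations} we compute its representations. In section \ref{yangian} it is identified with the shifted Yangian. Section \ref{commuting} is devoted to the commuting boundary fields and their spectrum. In section \ref{formula} we give the formula for Hurwitz numbers.

\section{Hurwitz numbers of real algebraic curves}
\label{hurwitz}

\subsection{Local invariants of real coverings}

Let $\Omega$ be a connected compact Klein surface, that is, the quotient of a real algebraic curve by the complex conjugation. Its boundary is the set of real points; we fix an orientation of each boundary contour. We consider real maps of degree $n$ onto this curve. The covering curve is not required to be connected.

Denote by $X_n$ the set of $\sigma\in S_n$ with $\sigma^2=1$. The group $S_n$ acts on $X_n$ by conjugation. Cycles of length two of $\sigma$ are called its \textit{pairs}, and their union is denoted by $\supp\sigma$. Over a boundary arc without branch points the complex conjugation acts on the sheets as an element of $X_n$; its fixed points are the real sheets. At a boundary marked point we therefore have two involutions, $\sigma$ before the point and $\sigma'$ after it.

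An ordered pair of involutions of a set of $d$ elements, considered up to isomorphism, is called a \textit{diagram of size $d$}. Join two elements by an edge for each pair of $\sigma$ and each pair of $\sigma'$. The components of this graph are of the following types.
\begin{itemize}
\item The cycle $c_j$ with $2j$ vertices. It corresponds to two conjugate points of ramification index $j$.
\item The path $p_{2j-1}$ with $2j-1$ vertices. It corresponds to a real point of index $2j-1$.
\item The paths $p^+_{2j}$ and $p^-_{2j}$ with $2j$ vertices, whose ends are fixed by $\sigma$ and by $\sigma'$ respectively. They correspond to a local maximum and a local minimum of index $2j$.
\end{itemize}
We write disjoint unions of diagrams as products. For a partition $\nu$ with $\ell(\nu)$ parts put $c_\nu=c_{\nu_1}c_{\nu_2}\cdots$.

\subsection{Hurwitz numbers and the algebra $B_n$}

Put $B_n=\End_{S_n}\C[X_n]$. This is the noncommutative part of the Cardy-Frobenius algebra of real algebraic curves \cite{AN,AN1}. For a diagram $D$ define $[D]\in B_n$ by
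$$[D]\,\sigma=\sum_{(U,\sigma')}\sigma'.$$
Here $U\subset\{1,\dots,n\}$ is $\sigma$-invariant, $\sigma'\in X_n$ coincides with $\sigma$ outside $U$, and $(\sigma|_U,\sigma'|_U)$ is isomorphic to $D$. The elements $[D]$ with $D$ of size $n$ form a basis of $B_n$. If the size exceeds $n$, then $[D]=0$.

Assign conjugacy classes $\alpha_1,\dots,\alpha_m$ of $S_n$ to interior points of $\Omega$ and diagrams of size $n$ to boundary points. The \textit{Hurwitz number} $\mathcal H$ is the sum of $1/|\Aut f|$ over the classes of coverings $f$ with these local invariants and no other branching. By linearity, arbitrary elements of $B_n$ can be assigned to boundary points. Assigning $[D]$ means that a part of the fiber of type $D$ is marked and the rest of the fiber is unramified. A simple real branch point corresponds to
$$W=E+F,\qquad E=[p_2^-],\quad F=[p_2^+].$$
The operator $F$ adds a pair to an involution in all possible ways, and $E$ removes a pair. Multiplication by $W$ is the \textit{real cut-and-join operator}.

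For a partition $\lambda$ of $n$ let $V_\lambda$ be the irreducible representation of $S_n$, let $\dim\lambda$ be its dimension, and let $\omega_\alpha(\lambda)$ be the eigenvalue of the class sum of $\alpha$ on it. Put
$$M_\lambda=\Hom_{S_n}(V_\lambda,\C[X_n]).$$
Then $B_n=\bigoplus_\lambda\End M_\lambda$. In these terms the formula of \cite{AN} takes the following form.

\begin{lemma}\label{l_trace}
Let $\beta^j_1,\dots,\beta^j_{r_j}$ be the consecutive fields on the $j$-th boundary contour. Then
\begin{equation}\label{trace}
\mathcal H=\sum_{|\lambda|=n}\Bigl(\frac{\dim\lambda}{n!}\Bigr)^{\chi(\Omega)}\prod_{i=1}^m\omega_{\alpha_i}(\lambda)\,\prod_j\tr_{M_\lambda}\bigl(\beta^j_{r_j}\cdots\beta^j_1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Over the interior a covering is given by its monodromy. Let $g$ be the monodromy along a contour with fields $\beta_1,\dots,\beta_r$. An extension to this contour is a sequence of involutions $\sigma_0,\dots,\sigma_r=g\sigma_0g^{-1}$ with prescribed consecutive diagrams. The number of extensions is $\theta(g)=\tr_{\C[X_n]}(g^{-1}\beta_r\cdots\beta_1)$. The central element $\sum_g\theta(g)g$ acts on $V_\lambda$ as $\frac{n!}{\dim\lambda}\tr_{M_\lambda}(\beta_r\cdots\beta_1)$.

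A handle contributes the central element $\sum ghg^{-1}h^{-1}$, which acts as $(n!/\dim\lambda)^2$. A M\"obius band contributes $\sum g^2$, which acts as $n!/\dim\lambda$ because $V_\lambda$ is real. The number $n!\,\mathcal H$ is the coefficient of the unit in the product of all these elements and the class sums. For a central element with eigenvalues $z_\lambda$ this coefficient is $\sum_\lambda z_\lambda(\dim\lambda)^2/n!$.
\end{proof}

\subsection{The algebra of boundary fields of all degrees}

Consider $[D]$ as an element of $\prod_{n\ge 0}B_n$, and denote by $B$ the linear span of all these elements. It is filtered by the size of diagrams.

\begin{lemma}\label{l_stable}
The elements $[D]$ form a basis of $B$, and $B$ is a filtered algebra. The associated graded algebra is the polynomial algebra generated by the connected diagrams.
\end{lemma}

\begin{proof}
A nontrivial linear combination of the $[D]$ is nonzero in $B_n$, where $n$ is the smallest size occurring in it.

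A term of $[D][D']\sigma$ is given by a pair $(U',\sigma')$ followed by a pair $(U,\sigma'')$. The set $V=U\cup U'$ is invariant under $\sigma,\sigma',\sigma''$, and these involutions coincide outside $V$. The number of terms with given $V$ and $\sigma''$ depends only on the diagram $D''=(\sigma|_V,\sigma''|_V)$. Thus $[D][D']$ is a combination of the $[D'']$ with coefficients independent of $n$. The size of $D''$ is less than the sum of the sizes of $D$ and $D'$ unless $U\cap U'=\emptyset$. In the latter case $D''=DD'$, and the coefficient is positive and symmetric in $D$ and $D'$.
\end{proof}

We shall use four series of elements of $B$. Put $C_0=1$ and, for $k\ge1$,
\begin{gather*}
C_k=\sum_{|\nu|=k}(-2)^{\ell(\nu)}[c_\nu],\qquad
R^0_k=\sum_{j\ge1,\ j+|\nu|=k}(-2)^{\ell(\nu)}[p_{2j-1}c_\nu],\\
R^\pm_k=\sum_{j\ge 1,\ j+|\nu|=k}(-2)^{\ell(\nu)}[p^\pm_{2j}c_\nu].
\end{gather*}
Let $(u)_k=u(u+1)\cdots(u+k-1)$. Define power series in $u^{-1}$ by
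\begin{equation}\label{series}
q(u)=\sum_{k\ge0}\frac{C_k}{(u)_k},\qquad a(u)=q(u)-\sum_{k\ge1}\frac{R^0_k}{(u)_k},\qquad R^\pm(u)=\sum_{k\ge1}\frac{R^\pm_k}{(u)_k}.
\end{equation}
For a finite set $S$ define a central element of $\C[\Sym S]$ by
$$\varepsilon_k(S)=(-1)^k\sum_{U\subset S,\ |U|=k}\ \sum_{g\in\Sym U}\sgn(g)\,g .$$

\begin{lemma}\label{l_ident}
For $\sigma\in X_n$ and $k\ge1$ we have

(i) $C_k\sigma=\varepsilon_k(\supp\sigma)\cdot\sigma$;

(ii) $(C_k-R^0_k)\sigma=\varepsilon_k(\{1,\dots,n\})\cdot\sigma$;

(iii) $C_kF-FC_k=-2R^+_k$.
\end{lemma}

\begin{proof}
If $U$ contains a pair of $\sigma$ or two fixed points of $\sigma$, then a transposition in $\Sym U$ fixes $\sigma$, and $U$ contributes nothing. For the other sets $U$ put $V=U\cup\sigma(U)$ and $\sigma'=g\sigma g^{-1}$.

Let $U\subset\supp\sigma$. Then $g\mapsto\sigma'|_V$ is a bijection of $\Sym U$ onto the set of involutions of $V$ that exchange $U$ and $V\setminus U$, and $g=\sigma'\sigma$ on $U$. The diagram on $V$ is $c_\nu$, where $\nu$ is the cycle type of $g$, and $(-1)^k\sgn g=(-1)^{\ell(\nu)}$. Given $V$ and $\sigma'$, the set $U$ consists of alternate vertices of each cycle, so there are $2^{\ell(\nu)}$ choices. This proves (i).

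Let $U$ contain one fixed point of $\sigma$. Then $g\mapsto\sigma'|_V$ is a bijection onto the set of involutions of $V$ that map $V\setminus U$ into $U$. The diagram on $V$ is $p_{2j-1}c_\nu$, and $g$ has one cycle in each component. Hence $(-1)^k\sgn g=-(-1)^{\ell(\nu)}$. On the path the set $U$ consists of alternate vertices including both ends, so there are again $2^{\ell(\nu)}$ choices. This proves (ii).

In $C_kF\sigma$ we add a pair to $\sigma$ and then rematch $k$ pairs. The terms in which the new pair is not among these $k$ pairs form $FC_k\sigma$. In the remaining terms delete the new pair from the cycle containing it. The cycle becomes a path $p^+_{2j}$, from which the new pair is recovered as the set of ends. This cycle had weight $-2$, which proves (iii).
\end{proof}

\section{Representations of the algebra of boundary fields}
\label{representations}

\subsection{Operators on a box}
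\label{box}

Let $I_1,\dots,I_N$ be finite nonempty subsets of $\mathbb R$ with $\min I_i>\max I_{i+1}$. Let $P$ be a function that is positive at all non-maximal points of each $I_i$. For $x=(x_1,\dots,x_N)$ in the \textit{box} $I=I_1\times\dots\times I_N$ put
$$Q_i(x)=\prod_{j\ne i}(x_i-x_j),\qquad \Delta(x)=\prod_{i<j}(x_i-x_j).$$
The sign of $Q_i(x)$ is $(-1)^{i-1}$, and $\Delta(x)>0$.

Denote by $M(I,P)$ the space with orthonormal basis $v_x$, $x\in I$. The coordinates $x_i$ act on it as diagonal operators. If $x_i$ is not maximal in $I_i$, let $x'$ be obtained from $x$ by replacing $x_i$ with the next point of $I_i$, and put
\begin{equation}\label{step}
F_iv_x=\sqrt{\frac{P(x_i)}{Q_i(x)Q_i(x')}}\;v_{x'}.
\end{equation}
If $x_i$ is maximal, put $F_iv_x=0$. Let $E_i$ be the transpose of $F_i$. Both operators commute with $x_j$ for $j\neq i$.

Let $\lambda$ be a partition of $n$ with at most $N$ rows, $N\geq1$. Put $l_i=\lambda_i-i+1$ for $i=1,\dots,N+1$ and
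\begin{equation}\label{data}
\begin{gathered}
A_\lambda(u)=\prod_{i=1}^N(u-l_i),\qquad P_\lambda(u)=\tfrac14(u+N+1)A_\lambda(u)A_\lambda(u+1),\\
I^\lambda_i=\{y\in\mathbb Z\mid l_{i+1}<y\le l_i,\ y\equiv i-1 \bmod 2\}.
\end{gathered}
\end{equation}
To a partition $\mu\subset\lambda$ we assign coordinates $x_i=\mu_i-i+1$. Call $\mu$ \textit{even} if all its rows have even length. Points of $I^\lambda$ correspond to even partitions $\mu$ such that $\lambda/\mu$ is a horizontal strip. Thus $I^\lambda$ is nonempty exactly when $\lambda$ has no repeated odd part.

We write $\mu+\square_i$ for the result of adding a cell to the $i$-th row. The formula $\dim\mu=|\mu|!\,\Delta(x)/\prod_j(x_j+N-1)!$ gives
\begin{equation}\label{dim}
\frac{\dim\mu}{\dim(\mu+\square_i)}=\frac{x_i+N}{|\mu|+1}\prod_{j\ne i}\frac{x_i-x_j}{x_i+1-x_j}.
\end{equation}

\subsection{Invariant vectors}

We use Young's orthogonal form, for straight and skew shapes \cite{VO}. The representation has an orthonormal basis $v_T$ indexed by standard tableaux. The transposition $s=(j,j+1)$ acts by
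$$sv_T=r^{-1}v_T+\sqrt{1-r^{-2}}\;v_{sT},$$
where $r$ is the content of the cell of $j+1$ minus the content of the cell of $j$. Splitting tableaux gives $V_\lambda=\bigoplus_{|\mu|=d}V_\mu\otimes V_{\lambda/\mu}$ as a representation of $S_d\times S_{n-d}$.

By the Pieri rule, $V_{\lambda/\mu}$ has a nonzero invariant vector exactly when $\lambda/\mu$ is a horizontal strip, and this vector is unique up to a factor. For a nonempty horizontal strip put
$$\pi_i(\mu)=-\frac{A_\lambda(x_i)}{|\lambda/\mu|\;Q_i(x)}.$$

\begin{lemma}\label{l_strip}
For a standard tableau $T$ of a horizontal strip $\lambda/\mu$ let $b_T$ be the product of $\sqrt{\pi_i(\nu)}$ over the successive steps $\nu\to\nu+\square_i$ of $T$. Then $s_{\lambda/\mu}=\sum_Tb_Tv_T$ is an invariant unit vector.
\end{lemma}

\begin{proof}
Since $l_1\ge x_1>l_2\ge x_2>\dots$, the number $\pi_i(\mu)$ is positive if $x_i<l_i$ and is zero otherwise. The sum of the residues of $A_\lambda(u)/\prod_j(u-x_j)$ equals $\sum x_j-\sum l_j=-|\lambda/\mu|$. Hence $\sum_i\pi_i(\mu)=1$, and so $\sum_T b_T^2=1$.

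Suppose that two consecutive steps of $T$ start from a partition with coordinates $x$ and add cells to rows $i$ and $j$. Let $s$ exchange their numbers. If $i=j$, then $sv_T=v_T$. If $i\ne j$, then $sT$ is standard, $r=x_j-x_i$, and the definition of $\pi_i$ gives $b_T^2/b_{sT}^2=(r+1)/(r-1)$. This is the condition for $b_Tv_T+b_{sT}v_{sT}$ to be fixed by $s$.
\end{proof}

Let $K_k\subset S_{2k}$ be the centralizer of $\sigma_k=(1,2)(3,4)\cdots(2k-1,2k)$. The permutation representation $\C[S_{2k}/K_k]$ is the sum of $V_\mu$ over all even partitions of $2k$, each taken once \cite[VII.2]{M}. So $V_\mu$ has a $K_k$-invariant unit vector $z_\mu$ exactly when $\mu$ is even, and it is unique up to a factor.

\begin{lemma}\label{l_zonal}
The vectors $z_\mu$ can be chosen so that
$$z_{\mu}=\sum_i\sqrt{\frac{\dim(\mu-\square_i)}{\dim\mu}}\;z_{\mu-2\square_i}\otimes v_i .$$
Here $i$ runs through the rows with a removable cell, and $v_i$ is the basis vector of the horizontal domino at the end of the $i$-th row.
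\end{lemma}

\begin{proof}
Let $|\mu|=2k$ and take $z_\mu$ real. It is invariant under $K_j$ for all $j\le k$. Therefore it involves only tableaux in which the first $2j$ entries fill an even partition for every $j$, and it has an expansion of the stated form with some coefficients. Such tableaux are built of horizontal dominoes and correspond to standard tableaux of $\mu/2$.

In a transitive permutation representation $\C[X]$, the projection of a point of $X$ to an invariant subspace $L$ has squared length $\dim L/|X|$. Both $S_{2k}$ and $S_{2k-1}$ are transitive on $X=S_{2k}/K_k$. The projection of the base point to $V_\mu$ is proportional to $z_\mu$. Applying this remark to $V_\mu$ and to its $S_{2k-1}$-invariant subspace $V_{\mu-\square_i}$, we obtain the squares of the coefficients.

It remains to prove that all coordinates $b_T$ of $z_\mu$ have the same sign. Any two of our tableaux are connected by exchanges of two consecutive dominoes lying in different rows and columns. Let $T,T'$ differ by one exchange, and let $g\in K_k$ be the involution that exchanges the corresponding pairs of entries and takes $T$ to $T'$. It is a product of four adjacent transpositions. To pass from $T$ to $T'$ each of them must act by its off-diagonal entry. Hence $\langle gv_T,v_{T'}\rangle>0$, and consequently $\langle gv_{T'},v_{T'}\rangle<1$. No other tableau occurring in $z_\mu$ agrees with $T'$ outside these four entries. Thus $gz_\mu=z_\mu$ gives
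$$\bigl(1-\langle gv_{T'},v_{T'}\rangle\bigr)b_{T'}=\langle gv_T,v_{T'}\rangle\, b_T,$$
and the signs agree.
\end{proof}

\subsection{Matrices of boundary fields}

\begin{theorem}\label{t_rep}
If $\lambda$ has a repeated odd part, then $M_\lambda=0$. Otherwise $M_\lambda$ can be identified with $M(I^\lambda,P_\lambda)$ in such a way that
\begin{gather*}
a(u)=\frac{A_\lambda(u)}{(u)_N},\qquad q(u)=\frac1{(u)_N}\prod_{j}(u-x_j),\\
R^+(u)=\frac1{(u)_N}\sum_iF_i\prod_{j\ne i}(u-x_j),\qquad R^-(u)=\frac1{(u)_N}\sum_iE_i\prod_{j\ne i}(u-x_j).
\end{gather*}
In particular, $F=\sum_i F_i$ and $E=\sum_i E_i$.
\end{theorem}

\begin{proof}
Let $X_{n,k}$ be the orbit of $\sigma_k$ in $X_n$. The stabilizer of $\sigma_k$ is $K_k\times S_{n-2k}$. Its invariants in $V_\lambda$ have the orthonormal basis $w_\mu=z_\mu\otimes s_{\lambda/\mu}$, where $\mu$ is an even partition of $2k$ and $\lambda/\mu$ is a horizontal strip. Therefore the maps
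$$\varphi_\mu(v)=|X_{n,k}|^{-1/2}\sum_{\sigma=g\sigma_kg^{-1}\in X_{n,k}}\langle v,gw_\mu\rangle\,\sigma$$
form a basis of $M_\lambda$, orthonormal for the product $\tr\varphi^*\psi$. We identify $\varphi_\mu$ with $v_x$.

Put $m=n-2k$. The group $S_n$ is transitive on the pairs $(\sigma,\sigma')\in X_{n,k}\times X_{n,k+1}$ such that $\sigma'$ occurs in $F\sigma$. Their number is $\binom m2|X_{n,k}|=(k+1)|X_{n,k+1}|$. Hence for $|\mu'|=2k+2$ we have
\begin{equation}\label{overlap}
\tr\varphi_{\mu'}^*F\varphi_\mu=\sqrt{(k+1)\tbinom m2}\;\langle w_{\mu'},w_\mu\rangle .
\end{equation}
By Lemmas \ref{l_strip} and \ref{l_zonal} this is zero unless $\mu'=\mu+2\square_i$. In that case it is positive, and its square is
$$(k+1)\binom m2\frac{\dim(\mu+\square_i)}{\dim(\mu+2\square_i)}\,\pi_i(\mu)\,\pi_i(\mu+\square_i).$$
By \eqref{dim}, applied to $\mu+\square_i$, this equals
$$\frac{P_\lambda(x_i)}{\prod_{j\ne i}(x_i-x_j)(x_i+2-x_j)}.$$
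Thus $P_\lambda$ has the required positivity and $F=\sum_i F_i$.

By \cite[Theorems 8.1 and 12.1]{OO}, for any partition $\mu$ of $d$ with at most $N$ rows,
$$\sum_{k\geq0}\frac{\varepsilon_k(\{1,\dots,d\})}{(u)_k}\quad\text{acts on $V_\mu$ as}\quad\frac1{(u)_N}\prod_{j=1}^N(u-\mu_j+j-1).$$
Together with Lemma \ref{l_ident}(ii) this gives the formula for $a(u)$. The map $\varphi_\mu^*$ is equivariant and sends $\sigma_k$ to a multiple of $w_\mu\in V_\mu\otimes V_{\lambda/\mu}$. So Lemma \ref{l_ident}(i) gives $\varphi_\mu^*q(u)=(u)_N^{-1}\prod_j(u-x_j)\,\varphi_\mu^*$. Since the operators $C_k$ are symmetric, this is the formula for $q(u)$.

By Lemma \ref{l_ident}(iii), $R^+(u)=-\frac12[q(u),F]$. As $F_i$ increases $x_i$ by $2$, the formula for $R^+(u)$ follows. Finally, $R^-(u)$ is the transpose of $R^+(u)$.
\end{proof}

\section{The algebra of boundary fields and the shifted Yangian}
\label{yangian}

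\subsection{Definition of the shifted Yangian}

Let $Y$ be the algebra with generators $a_k,q_k$ $(k\ge1)$ and $e_r,f_r$ $(r\ge0)$ and the following relations. Put $a(u)=1+\sum a_ku^{-k}$, $q(u)=1+\sum q_ku^{-k}$. The elements $a_k$ are central, the elements $q_k$ commute with each other, and
\begin{align}
[q(u),f_r]&=-2\sum_{s\ge0}u^{-s-1}f_{r+s}\,q(u),\label{qf}\\
[q(u),e_r]&=2\sum_{s\ge0}u^{-s-1}q(u)\,e_{r+s},\label{qe}\\
[f_{r+1},f_s]-[f_r,f_{s+1}]&=2(f_rf_s+f_sf_r),\label{ff}\\
[e_{r+1},e_s]-[e_r,e_{s+1}]&=-2(e_re_s+e_se_r),\label{ee}\\
[e_r,f_s]&=h_{r+s},\label{ef}
\end{align}
where $h_m$ is the coefficient of $u^{-m-1}$ in
$$h(u)=\frac{(u+1)\,a(u)\,a(u+1)}{2\,q(u)\,q(u+2)}.$$
After rescaling $u$ and the generators, these are the relations of the shifted Yangian of $\mathfrak{gl}_2$ with total shift one \cite{BK}. Its two diagonal series are $q(u)$ and $(1+u^{-1})a(u)a(u+1)/q(u+2)$. We use only the presentation above.

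Give $a_k$ and $q_k$ the \textit{weight} $2k-1$, and give $e_r$ and $f_r$ the weight $2r+2$. Let $Y_w$ be the span of the monomials of weight at most $w$.

\begin{lemma}\label{l_weight}
The commutator of generators of weights $w$ and $w'$ belongs to $Y_{w+w'-1}$. Modulo $Y_{w+w'-2}$ the nonzero commutators are
\begin{equation}\label{poisson}
[q_k,f_r]\equiv-2f_{r+k-1},\quad [q_k,e_r]\equiv2e_{r+k-1},\quad [e_r,f_s]\equiv a_{r+s+2}-q_{r+s+2}.
\end{equation}
For any fixed order of the generators, $Y_w$ is spanned by the ordered monomials of weight at most $w$.
\end{lemma}

\begin{proof}
Formulas \eqref{poisson} are read off from \eqref{qf}, \eqref{qe} and \eqref{ef}. By \eqref{ff}, the class of $[f_r,f_s]$ modulo $Y_{2r+2s+2}$ depends only on $r+s$. It is antisymmetric in $r$ and $s$, so it is zero. The same holds for $[e_r,e_s]$. The last statement follows by induction on $w$.
\end{proof}

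\subsection{A family of representations}
\label{family}

Fix $d=(d_1,\dots,d_N)\in\mathbb Z_{\ge0}^N$. Let $Z_d$ be the open convex set of $z=(z_0,\dots,z_N)\in\mathbb R^{N+1}$ such that
$$z_0>z_1+2d_1-2,\qquad z_i>z_{i+1}+2d_{i+1}\quad(1\le i<N).$$
For $z\in Z_d$ put
$$I_i=\{z_i,z_i+2,\dots,z_i+2d_i\},\qquad P(u)=\tfrac14(u-z_0)\prod_{i=1}^N(u-z_i+2)(u-z_i-2d_i).$$
At a non-maximal point of $I_i$ the factor $u-z_0$ and the $i$-th quadratic factor are negative, and the other quadratic factors are positive. So the space $M(I,P)$ is defined; we denote it by $M(z,d)$.

Every nonempty $I^\lambda$, together with $P_\lambda$, is of this form. Indeed, one of the roots $l_i$, $l_i-1$ of $P_\lambda$ is $\max I^\lambda_i$. For $i>1$ the other one is $\min I^\lambda_{i-1}-2$. For $i=1$ it equals $\max I_1^\lambda\pm1$, and we take it as $z_0$. The remaining root $-N-1$ is $\min I_N^\lambda-2$.

On $M(z,d)$ put $Q(u)=\prod_j(u-x_j)$ and
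\begin{equation}\label{action}
q(u)=\frac{Q(u)}{(u)_N},\qquad f_r=\sum_iF_i\,x_i^r,\qquad e_r=\sum_ix_i^r\,E_i .
\end{equation}
Let $a(u)=1+O(u^{-1})$ be the unique scalar series with
$$(u+1)\,a(u)\,a(u+1)=\frac{4P(u)}{(u)_N\,(u+2)_N}.$$
Its coefficients are polynomials in $z$. For $P=P_\lambda$ it equals $A_\lambda(u)/(u)_N$.

\begin{lemma}\label{l_family}
These formulas define a representation of $Y$ in $M(z,d)$. Its matrices are real analytic functions of $z\in Z_d$.
\end{lemma}

\begin{proof}
Analyticity is clear. Relation \eqref{qf} follows from $Q(u)F_i=F_iQ(u)\bigl(1-\frac2{u-x_i}\bigr)$.

To prove \eqref{ff} we show that $G_{rs}=f_{r+1}f_s-f_rf_{s+1}-2f_rf_s$ is antisymmetric in $r$ and $s$. Two steps in the same coordinate contribute zero to $G_{rs}$. Consider steps in coordinates $i\ne j$ starting from $x$, and put $\delta=x_i-x_j$. Since $I$ is a box, they are possible in both orders or in neither, and in the first case $\delta$ and $\delta\pm2$ have the same sign. By \eqref{step}, the entries of $F_jF_i$ and $F_iF_j$ are $\gamma/(\delta+2)$ and $\gamma/(\delta-2)$ with the same $\gamma$. Hence the entry of $G_{rs}$ is $\gamma(x_i^rx_j^s-x_j^rx_i^s)$, as required. Relations \eqref{qe} and \eqref{ee} follow by transposition.

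For $i\ne j$ we have $E_jF_i=F_iE_j$: in both orders the factors of the denominator that depend on $\delta$ multiply to $\sqrt{\delta(\delta+2)^2(\delta+4)}$, and the other factors coincide. Hence $[e_r,f_s]$ is diagonal. To compute it we may assume by continuity that $z_i-z_j\notin2\mathbb Z$ for $1\le i<j\le N$. Since $P$ vanishes at $\max I_i$ and at $\min I_i-2$, the entry at $x$ is
$$\sum_i\left(\frac{x_i^{r+s}P(x_i)}{\prod_{j\ne i}(x_i-x_j)(x_i+2-x_j)}-\frac{(x_i-2)^{r+s}P(x_i-2)}{\prod_{j\ne i}(x_i-2-x_j)(x_i-x_j)}\right).$$
This is the sum of the finite residues of
$$u^{r+s}\,\frac{2P(u)}{Q(u)Q(u+2)}=u^{r+s}h(u),$$
and so it equals $h_{r+s}$.
\end{proof}

\subsection{The isomorphism}

Define $a_k,q_k\in B$ by \eqref{series}, and define $e_r,f_r\in B$ by
\begin{equation}\label{gauss}
\sum_{r\ge0}f_ru^{-r-1}=R^+(u)\,q(u)^{-1},\qquad\sum_{r\ge0}e_ru^{-r-1}=q(u)^{-1}R^-(u).
\end{equation}

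\begin{theorem}\label{t_yang}
These elements define an isomorphism of the shifted Yangian $Y$ onto the algebra of boundary fields $B$. The ordered monomials in $a_k,q_k,f_r,e_r$, with the four families taken in this order, form a basis.
\end{theorem}

\begin{proof}
By Theorem \ref{t_rep}, the elements act on each nonzero $M_\lambda$ by the formulas of section \ref{family}. The algebra $B$ acts faithfully on $\bigoplus_\lambda M_\lambda$. So Lemma \ref{l_family} gives a homomorphism $Y\to B$.

Consider the filtration of $B$ by size. The elements $q_k$, $q_k-a_k$, $f_{k-1}$, $e_{k-1}$ have sizes $2k$, $2k-1$, $2k$, $2k$. Modulo products of smaller diagrams their leading terms are $-2c_k$, $p_{2k-1}$, $p^+_{2k}$, $p^-_{2k}$. By Lemma \ref{l_stable} these leading terms freely generate the associated graded algebra. Therefore the ordered monomials in these elements form a basis of $B$. Since all $a_k$ and $q_k$ commute, we may replace $q_k-a_k$ by $a_k$. By Lemma \ref{l_weight} the corresponding monomials span $Y$. Hence the homomorphism is bijective.
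\end{proof}

The proof is effective. To express $[D]$ in the generators, subtract a polynomial with the same leading term and repeat. The result does not depend on the degree $n$.

\begin{example}
We have $[p_2^+]=f_0$, $[p_4^+]=f_1$, $[p_2^-]=e_0$, $[p_4^-]=e_1$. Let $\kappa(\cdot)$ denote the sum of the contents of a shape. The fields $[c_2]$ and $[p_3]$ are diagonal, with eigenvalues
$$\tfrac12\kappa(\mu)-\tfrac14|\mu|\qquad\text{and}\qquad\kappa(\lambda/\mu)-\tbinom{|\lambda/\mu|}2$$
on $\varphi_\mu\in M_\lambda$. Relation \eqref{ef} for $r=s=0$ is $EF-FE=[p_1p_1]-[c_1]-[p_3]$.
\end{example}

\section{Commuting boundary fields}
\label{commuting}

\subsection{Separation of variables}
\label{separation}

Let $I$ and $P$ be as in section \ref{box}. Put
$$T(u)=\sum_{i=1}^N(E_i+F_i)\prod_{j\ne i}(u-x_j).$$
Let $J_i$ be the symmetric matrix indexed by $I_i$ whose entry between a point $y$ and the next point is $(-1)^{i-1}\sqrt{P(y)}$, all other entries being zero. For a polynomial $t$ let $L_i(t)$ be the diagonal matrix with entries $t(y)$, $y\in I_i$, minus $J_i$. If $I_i=\{y_0<\dots<y_d\}$, then $\det L_i(t)=D_d$, where
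$$D_{-1}=1,\qquad D_0=t(y_0),\qquad D_j=t(y_j)D_{j-1}-P(y_{j-1})D_{j-2}.$$
Denote by $\Sp(I,P)$ the set of complex polynomials $t$ of degree less than $N$ that satisfy the $N$ equations
\begin{equation}\label{spectral}
\det L_1(t)=\dots=\det L_N(t)=0 .
\end{equation}

\begin{lemma}\label{l_sov}
(i) $T(u)T(v)=T(v)T(u)$.

(ii) The joint eigenvalues of $T(u)$ are exactly the polynomials $t\in\Sp(I,P)$. They are real and simple. The eigenvector with eigenvalue $t$ is
$$\Psi_t=\sum_{x\in I}\sqrt{\Delta(x)}\;\psi_1(x_1)\cdots\psi_N(x_N)\,v_x,$$
where $\psi_i$ spans the kernel of $L_i(t)$.

(iii) Let $n_i(t)$ be the number of negative eigenvalues of $L_i(t)$. Then $t\mapsto(n_1(t),\dots,n_N(t))$ is a bijection of $\Sp(I,P)$ onto $\prod_i\{0,1,\dots,|I_i|-1\}$.
\end{lemma}

\begin{proof}
Identify a function $\psi$ on $I$ with the vector $\sum_x\sqrt{\Delta(x)}\,\psi(x)v_x$, and let $J_i$ act in the $i$-th variable. If $x$ and $x'$ differ only in the $i$-th coordinate, then $\Delta(x')/\Delta(x)=Q_i(x')/Q_i(x)$. So \eqref{step} becomes $E_i+F_i=Q_i(x)^{-1}J_i$. Consequently $(T(u)\psi)(x)$ is the polynomial in $u$ of degree less than $N$ that takes the value $(J_i\psi)(x)$ at $u=x_i$, for each $i$.

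(i) Fix $x$. The expression $([T(u),T(v)]\psi)(x)$ has degree less than $N$ in each of $u$ and $v$. It vanishes for $u=v$. Let $u=x_i$ and $v=x_j$ with $i\ne j$. The operator $J_i$ does not change the $j$-th coordinate, so $(T(u)T(v)\psi)(x)=(J_iJ_j\psi)(x)$. Since $J_i$ and $J_j$ commute, the expression vanishes again. Thus it vanishes on an $N\times N$ grid, and hence identically.

(ii) For $t$ of degree less than $N$, the equation $T(u)\psi=t(u)\psi$ is equivalent to the equations $L_i(t)\psi=0$, $i=1,\dots,N$. Their solutions form the tensor product of the kernels of the $L_i(t)$. Each kernel has dimension at most one, because $L_i(t)$ is tridiagonal with nonzero off-diagonal entries. The coefficients of $T(u)$ are commuting real symmetric matrices. So they have a common eigenbasis and their eigenvalues are real.

(iii) By (ii) the two sets have the same cardinality $|I|$. Let $t\ne t'$ belong to $\Sp(I,P)$. The polynomial $t-t'$ has fewer than $N$ roots, so it has no root in one of the disjoint segments $[\min I_i,\max I_i]$. We may assume that it is positive there. Then $L_i(t)-L_i(t')$ is positive definite. Hence each eigenvalue of $L_i(t)$ is strictly greater than the eigenvalue of $L_i(t')$ with the same number. Zero is an eigenvalue of both matrices, so $n_i(t)<n_i(t')$. Thus the map is injective.
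\end{proof}

Put
$$H_k=R_k^++R_k^-=\sum_{j\ge1,\ j+|\nu|=k}(-2)^{\ell(\nu)}\bigl([p^+_{2j}c_\nu]+[p^-_{2j}c_\nu]\bigr).$$
Then $H_1=W$. The field $H_2$ counts a real critical point of index $4$ with weight $1$, and a simple real critical point with weight minus the number of non-real points in its fiber.

Write $\Sp(\lambda)=\Sp(I^\lambda,P_\lambda)$, and put $\Sp(\lambda)=\emptyset$ if $I^\lambda$ is empty. For a polynomial $t$ of degree less than $N$ define numbers $\eta_k(t)$ by
$$\frac{t(u)}{(u)_N}=\sum_{k=1}^N\frac{\eta_k(t)}{(u)_k},\qquad\eta_k(t)=0\ \text{ for }k>N.$$
In particular, $\eta_1(t)$ is the coefficient of $u^{N-1}$ in $t$.

\begin{theorem}\label{t_spec}
The boundary fields $H_1,H_2,\dots$ commute. The vectors $\Psi_t$, $t\in\Sp(\lambda)$, form an orthogonal basis of $M_\lambda$, and $H_k\Psi_t=\eta_k(t)\Psi_t$. For every $n$ the fields $H_k$ and the center of $B_n$ generate a maximal commutative subalgebra of $B_n$.
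\end{theorem}

\begin{proof}
By Theorem \ref{t_rep}, $\sum_kH_k/(u)_k$ acts on $M_\lambda$ as $T(u)/(u)_N$. It remains to apply Lemma \ref{l_sov}. The last statement holds because the joint spectrum in each $M_\lambda$ is simple.
\end{proof}

The operators $\Psi_t\Psi_{t'}^*\in\End M_\lambda$ form a basis of $B_n$ in which the left and the right multiplication by $W$ are both diagonal. They play the role that Schur functions play for the classical cut-and-join operator.

\subsection{Boundary fields that pass through a simple branch point}

Call $\beta\in B$ \textit{movable} if exchanging $\beta$ with an adjacent simple real branch point changes no Hurwitz number, whatever the degree, the surface and the other fields are. The trace form of $B_n$ on $\C[X_n]$ is nondegenerate. So by Lemma \ref{l_trace}, $\beta$ is movable if and only if $\beta W=W\beta$.

The elements $a_k$ are central, hence movable. By Lemma \ref{l_ident}(ii) they come from the center of the group algebra, that is, from conditions at interior points.

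\begin{theorem}\label{t_cent}
The movable boundary fields form a commutative algebra. It is freely generated by $a_1,a_2,\dots$ and $H_1,H_2,\dots$.
\end{theorem}

\begin{proof}
We identify $B$ with $Y$. By Theorem \ref{t_spec} all polynomials in $a_k$ and $H_k$ are movable. Conversely, let $\beta W=W\beta$.

First we prove that $\beta$ commutes with all $H_k$. Fix $d$ and distinct primes $\rho_1<\dots<\rho_N$. Put $z_0=0$ and $z_i=-L\rho_i$. For large $L$ this point belongs to $Z_d$. The square of the entry of $F_i$ at $x_i=z_i+2s$, divided by $L$, tends to $\rho_i(s+1)(d_i-s)$ as $L\to\infty$. Hence $W/\sqrt L$ tends to $\sum_i\sqrt{\rho_i}\,S_i$. Here $S_i$ acts in the $i$-th coordinate as the sum of the raising and lowering operators in the irreducible representation of $\mathfrak{sl}_2$ of dimension $d_i+1$. The eigenvalues of $S_i$ are $d_i,d_i-2,\dots,-d_i$, and the numbers $\sqrt{\rho_i}$ are linearly independent over $\mathbb Q$. So the limit has simple spectrum.

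Therefore $W$ has simple spectrum in $M(z,d)$ for $z$ in a nonempty open subset of $Z_d$. There $\beta$ acts as a polynomial in $W$, and $[\beta,H_k]$ acts as zero. By analyticity, $[\beta,H_k]$ acts as zero for all $z\in Z_d$. In particular it acts as zero on every $M_\lambda$, so $[\beta,H_k]=0$.

Now consider the filtration by weight. By Lemma \ref{l_weight} and Theorem \ref{t_yang}, its associated graded algebra is the polynomial algebra in
$$a_k,\quad q_k,\quad g_r=e_r+f_r,\quad\bar g_r=e_r-f_r .$$
The commutator induces on it the Poisson bracket \eqref{poisson}. By \eqref{gauss} the leading term of $H_{r+1}$ is $g_r$. Hence the $a_k$ and $H_k$ are algebraically independent. Let $b$ be the leading term of $\beta$. For every $r$ we have
$$0=\{b,g_r\}=2\sum_k\frac{\partial b}{\partial q_k}\,\bar g_{r+k-1}+2\sum_s\frac{\partial b}{\partial\bar g_s}\,(a_{r+s+2}-q_{r+s+2}).$$
For large $r$ the variables $\bar g_{r+k-1}$, $a_{r+s+2}$ and $q_{r+s+2}$ do not occur in $b$. So all the displayed derivatives vanish, and $b$ is a polynomial in the $a_k$ and $g_r$. Subtract from $\beta$ the same polynomial in the $a_k$ and $H_{r+1}$. The difference is movable and has smaller weight, and induction completes the proof.
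\end{proof}

\subsection{Framed real functions}

In \cite{KLN} the sheets are divided into $n_+$ positive and $n_-$ negative ones. The set $X_n$ is replaced by the set $X_{n_+,n_-}$ of involutions in which every pair consists of a positive and a negative sheet. The algebra is $\End_{S_{n_+}\times S_{n_-}}\C[X_{n_+,n_-}]$. The two cut-and-join operators are the left and the right multiplication by the element $W$ that adds or removes a pair.

Let $\lambda$ and $\lambda'$ be partitions of $n_+$ and $n_-$ with at most $N$ rows, with coordinates $l_i$ and $l_i'$. Denote by $M_{\lambda,\lambda'}$ the multiplicity space of $V_\lambda\otimes V_{\lambda'}$ in $\C[X_{n_+,n_-}]$. Put
\begin{gather*}
I_i=\{y\in\mathbb Z\mid\max(l_{i+1},l'_{i+1})<y\le\min(l_i,l'_i)\},\\
P(u)=(u+N)A_\lambda(u)A_{\lambda'}(u).
\end{gather*}

\begin{theorem}
If some $I_i$ is empty, then $M_{\lambda,\lambda'}=0$. Otherwise $M_{\lambda,\lambda'}=M(I,P)$, and $W$ has the eigenbasis $\Psi_t$, $t\in\Sp(I,P)$, with eigenvalues $\eta_1(t)$.
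\end{theorem}

\begin{proof}
The stabilizer of an involution with $k$ pairs is $S_k\times S_{n_+-k}\times S_{n_--k}$, where $S_k$ is embedded diagonally. Its invariants in $V_\lambda\otimes V_{\lambda'}$ have the orthonormal basis
$$w_\mu=(\dim\mu)^{-1/2}\sum_T(v_T\otimes s_{\lambda/\mu})\otimes(v_T\otimes s_{\lambda'/\mu}).$$
Here $|\mu|=k$, both $\lambda/\mu$ and $\lambda'/\mu$ are horizontal strips, and $T$ runs through the standard tableaux of $\mu$. Such partitions $\mu$, for all $k$, correspond to the points of $I$.

As in \eqref{overlap}, the entry of $W$ from $\mu$ to a partition $\mu'$ of $k+1$ is
$$\sqrt{(k+1)(n_+-k)(n_--k)}\;\langle w_{\mu'},w_\mu\rangle .$$
It is zero unless $\mu'=\mu+\square_i$. In that case it is positive, and by Lemma \ref{l_strip} and \eqref{dim} its square is
$$(k+1)\frac{\dim\mu}{\dim\mu'}\,\frac{A_\lambda(x_i)A_{\lambda'}(x_i)}{Q_i(x)^2}=\frac{P(x_i)}{Q_i(x)Q_i(x')}.$$
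So $W=\sum_i(E_i+F_i)$ is the leading coefficient of $T(u)$, and Lemma \ref{l_sov} applies.
\end{proof}

\section{Formula for Hurwitz numbers of real algebraic curves}
\label{formula}

By Theorem \ref{t_yang}, the product of the fields on a boundary contour is a linear combination of words in $a_k,q_k,e_r,f_r$, with coefficients independent of the degree.

Read such a word $w$ from right to left. A \textit{closed path of type $w$} starts at a point of $I^\lambda$, stays in $I^\lambda$, returns to its starting point, and makes one move for each letter. The moves from a point $x$ and their weights are as follows.
\begin{itemize}
\item The letter $f_r$ increases one coordinate $x_i$ by $2$, with weight $x_i^rP_\lambda(x_i)/Q_i(x)$.
\item The letter $e_r$ decreases one coordinate $x_i$ by $2$, with weight $(x_i-2)^r/Q_i(x)$.
\item The letters $a_k$ and $q_k$ leave $x$ fixed. Their weights are the coefficients of $u^{-k}$ in $A_\lambda(u)/(u)_N$ and in $\prod_j(u-x_j)/(u)_N$ respectively.
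\end{itemize}
Denote by $\tau_\lambda(w)$ the sum, over all closed paths of type $w$, of the product of the weights.

\begin{theorem}
Let $\Omega$ be a connected Klein surface, orientable or not, with interior branch points of types $\alpha_1,\dots,\alpha_m$.

(i) If the product of the fields on the $j$-th contour is a word $w_j$, then
$$\mathcal H=\sum_{|\lambda|=n}\Bigl(\frac{\dim\lambda}{n!}\Bigr)^{\chi(\Omega)}\prod_{i=1}^m\omega_{\alpha_i}(\lambda)\prod_j\tau_\lambda(w_j).$$

(ii) If the $j$-th contour carries $r_{jk}$ fields $H_k$, $k=1,2,\dots$, in any order, and no other fields, then
$$\mathcal H=\sum_{|\lambda|=n}\Bigl(\frac{\dim\lambda}{n!}\Bigr)^{\chi(\Omega)}\prod_{i=1}^m\omega_{\alpha_i}(\lambda)\prod_j\ \sum_{t\in\Sp(\lambda)}\prod_k\eta_k(t)^{r_{jk}}.$$
In particular, a contour with $r$ simple real branch points contributes the factor $\sum_{t\in\Sp(\lambda)}\eta_1(t)^r$.
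\end{theorem}

\begin{proof}
We apply Lemma \ref{l_trace}. Part (ii) follows from Theorem \ref{t_spec}.

For (i) we compute the trace by \eqref{action}. The entry of $F_i$ or $E_i$ from $x$ to $x'$ is
$$\frac{\sqrt{P_\lambda(y)}}{|Q_i(x)|}\sqrt{\frac{\Delta(x)}{\Delta(x')}},\qquad y=\min(x_i,x'_i).$$
Along a closed path the factors $\Delta$ cancel. The $i$-th coordinate passes from $y$ to $y+2$ as many times as it passes back. So the square roots of $P_\lambda$ combine in pairs, and the signs of the $Q_i$ cancel. Hence the trace of $w$ is $\tau_\lambda(w)$.
\end{proof}

\begin{example}
Let $\lambda=(4,2)$ and $N=2$. Then $I_1=\{2,4\}$, $I_2=\{-1,1\}$, $P_\lambda(2)=5$ and $P_\lambda(-1)=20$. Equations \eqref{spectral} for $t(u)=\eta u+c$ are
$$t(2)\,t(4)=5,\qquad t(-1)\,t(1)=20 .$$
They give $\eta^4-10\eta^2+5=0$.

The other nonzero eigenvalues of $W$ in degree $6$ satisfy $\eta^2=15\pm6\sqrt5$ for $\lambda=(6)$, and $\eta^2=3$ for $\lambda=(5,1)$ and $\lambda=(2,2,2)$. Therefore the Hurwitz number of a disc in degree $6$ with $2s>0$ simple real branch points is
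$$\frac1{360}\Bigl((3^s+9)\bigl((5+2\sqrt5)^s+(5-2\sqrt5)^s\bigr)+10\cdot3^s\Bigr).$$
\end{example}

\begin{example}
Let $\Omega$ be a disc with one interior branch point of type $(n)$, $n\ge3$, and $2g$ simple real branch points. The coverings are connected real curves of genus $g$. Only hooks contribute to the sum, and only the hooks $(n)$ and $(n-1,1)$ have no repeated odd part. Hence
$$\mathcal H=\frac1n\bigl(\tr J^{2g}-\tr\widetilde J^{\,2g}\bigr).$$
Here $J$ and $\widetilde J$ are symmetric tridiagonal matrices with zero diagonal, indexed by the even numbers $y$ in $[0,n]$ and in $[2,n-1]$ respectively. The squares of their entries between $y$ and $y+2$ are
$$\tfrac14(y+2)(n-y)(n-y-1)\qquad\text{and}\qquad\tfrac14\,y\,(n-y-1)(n-y-2).$$
\end{example}

\end{document}
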